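\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\uq}{U_q(\slth)}
\newcommand{\Uqp}{U_{q,p}(\slth)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\bR}{\overline{R}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Remark}{\medskip\noindent{\it Remark.}\quad}

\title{The $RLL$ relation for $\Uqp$:\\
half currents and a symmetric factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
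\maketitle

\begin{abstract}
Jimbo, Konno, Odake and Shiraishi assembled an $L$-operator from the
currents of the elliptic algebra $\Uqp$ and found that it obeys the
dynamical $RLL$ relation, with an arbitrary central element.
We give a short and complete proof of their theorem.
The product of two $L$-operators splits into two mirror-image factors,
one for each elliptic nome.
A single $4\times4$ matrix product brings these factors to a symmetric form,
and the $RLL$ relation then reduces to the exchange relation of the Cartan
current.
The only addition formula needed is the three-term identity of Weierstrass.
\end{abstract}

\section{Introduction}

\subsection{$L$-operators and Drinfeld currents}

Elliptic quantum groups of face type have two useful descriptions.
One is by an $L$-operator obeying a dynamical $RLL$ relation \cite{Fel},
and is tied to solvable lattice models.
The other is by currents, and is suited to free field realizations.
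Konno's algebra $\Uqp$ \cite{Konno} is of the second kind.
It has a central element $c$, and its relations involve two nomes,
$p$ and $p^*=pq^{-2c}$.

Jimbo, Konno, Odake and Shiraishi \cite{JKOS} connected the two descriptions.
They realized the currents in $\uq$ extended by a Heisenberg pair $P,Q$,
integrated them to `half currents', and took these as the Gau{\ss}
coordinates of a matrix $\hL^+(u)$, in the manner of Ding and Frenkel
\cite{DF}.
Their main theorem is that $\hL^+(u)$ satisfies the $RLL$ relation
\cite[Propositions 4.2, 4.4, 4.5]{JKOS}.
Their treatment of vertex operators rests on it, and so does the
Hopf algebroid structure found later in \cite{Konno09}.

\subsection{Earlier proofs}

The proof in \cite{JKOS} has two stages.
First, six commutation relations are derived for the half currents.
Two of them are equalities of double integrals, and are reduced to a
theta function identity with eight terms.
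Second, the sixteen entries of the $RLL$ relation are deduced from these six
relations by a long computation, which is not printed.
The account in \cite{Konno09} follows the same route; for higher rank see
\cite{KK,Konno16}.

Enriquez and Felder \cite{EF} had obtained $RLL$ relations in another way,
by factorizing a twist with the help of a PBW theorem and a Hopf pairing.
Their algebra is a different central extension, with a single nome,
so their result corresponds to the present one only for $c=0$.

\subsection{Outline of the results}

Instead of comparing the two sides of the $RLL$ relation entry by entry,
we compute one of them in closed form (Proposition \ref{prop:fact}):
\begin{equation}\label{intro}
\hL^{+(1)}(u_1)\,\hL^{+(2)}(u_2)=W_{12}\;S\;D_{12}\;S^\dagger\;W_{21}^\dagger .
\end{equation}
Here $W_{12}$ is a triangular matrix of theta functions, and
$W_{21}W_{12}^{-1}$ is the normalized $R$ matrix.
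The matrix $S$ is unitriangular and symmetric under $1\leftrightarrow2$,
while $D_{12}$ is diagonal and contains only the Cartan current.
The symbol $\dagger$ is a mirror rule which exchanges the two nomes.
Given \eqref{intro}, the $RLL$ relation says only that $D_{12}$ and $D_{21}$
differ by the correct scalar.
The symmetry of $S$ comes from a $2\times2$ determinant, which replaces the
eight-term identity.

The matrix $W_{12}^{-1}$ is a factorizing $F$-matrix in the sense of
Maillet and Sanchez de Santos \cite{MS}; see \cite{ABFPR} for the elliptic
case.
Those authors start from the $RLL$ relation and conclude that the twisted
product of $L$-operators is symmetric.
We go in the opposite direction, and obtain the symmetry from the currents.

\subsection{Plan of the text}

Section \ref{sec:2} contains the definitions and the theorem.
Section \ref{sec:3} contains the proof, followed by the converse and the
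dynamical form of the theorem.
Related work is discussed in Section \ref{sec:4}.
The proof starts from the defining relations of the currents.
So that no result of \cite{JKOS} has to be assumed, we check in
Appendix \ref{app} that these relations hold in the realization by $\uq$.

\section{Elliptic currents and the $L$-operator}\label{sec:2}

\subsection{Theta functions and the $R$ matrix}

Let $0<|q|<1$, $p=q^{2r}$, $r^*=r-c$ and $p^*=q^{2r^*}$.
A star on a function means that $r$ is replaced by $r^*$.
We always write $z=q^{2u}$ and $w=q^{2t}$, also with indices and primes.
With $(z;p)=\prod_{n\ge0}(1-zp^n)$, set
\[
\theta(u)=q^{\frac{u^2}{r}-u}\,\frac{(z;p)(p/z;p)}{(p;p)^2},
\qquad
\eta_s(u)=\frac{\theta(u+s)\,\theta(1)}{\theta(u)\,\theta(s)} .
\]
The function $\theta$ is odd, $\theta(u+r)=-\theta(u)$, and
$\theta(u)\sim1-z$ as $u\to0$.
Thus $\eta_s$ has period $r$ and $\eta_{-s}(-u)=-\eta_s(u)$.
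Moreover $z^{-s/r}\eta_s(u)$ is single valued in $z$.
We use the three-term identity of Weierstrass as a partial fraction formula.

\begin{lem}
\begin{equation}\label{W}
\eta_s(x)\,\eta_{s'}(y)
=\eta_{s'}(y-x)\,\eta_{s+s'}(x)+\eta_s(x-y)\,\eta_{s+s'}(y).
\end{equation}
\end{lem}

\begin{proof}
Fix a generic value of $y-x$.
The difference of the two sides is $q^{2x(s+s')/r}g(q^{2x})$, where $g$ is
meromorphic on $\C^\times$ and $g(pz)=q^{-2(s+s')}g(z)$.
The residues at $x=0$ and at $y=0$ cancel, so $g$ is holomorphic.
For generic $s+s'$ all its Laurent coefficients must then vanish.
\end{proof}

In the basis $++,\,+-,\,-+,\,--$ of $\C^2\otimes\C^2$, the $R$ matrix of
\cite{JKOS} is $R^+(u,s)=\rho^+(u)\bR(u,s)$, where
\begin{gather}
\bR(u,s)=(1)\;\oplus\;\frac1{\eta_1(u)}
\begin{pmatrix}
\dfrac{\theta(s+1)\theta(s-1)}{\theta(s)^2}&\eta_s(u)\\[3mm]
-\eta_s(-u)&1
\end{pmatrix}\;\oplus\;(1),
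\label{R}\\
\rho^+(u)=q^{\frac12}z^{\frac1{2r}}
\exp\sum_{n\ne0}\frac{q^n-q^{-n}}{q^n+q^{-n}}\,\frac{z^{-n}}{n(1-p^n)}.
\label{rhop}
\end{gather}
Only the ratio $\rho=\rho^{+*}/\rho^+$ matters below.
The coefficient of $z^{-n}$ in its exponent is odd in $n$, so
$\rho(0)=1$ and $\rho(u)\rho(-u)=1$.
Taking logarithms in the product for $\theta$ gives
\begin{equation}\label{eta1}
\eta_1(u)=q^{1+\frac{2u+1}{r}}
\exp\sum_{n\ne0}\frac{(1-q^{-2n})z^{-n}}{n(1-p^n)}
=\rho^+(u)\rho^+(u+1).
\end{equation}
Hence
\begin{equation}\label{rho}
\rho(u)\rho(u+1)=\frac{\eta_1^*(u)}{\eta_1(u)},
\qquad
\rho(1)=\frac{\theta^*(1)}{\theta(1)} .
\end{equation}

\subsection{Total currents}\label{sec:2.2}

The algebra $\Uqp$ contains commuting elements $P$ and $\La=P+h$, and
currents $K(u)$, $E(t)$, $F(t)$, with $K(u)$ invertible.
They satisfy the following relations, in which $g$ is an arbitrary function.
\begin{gather}
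\begin{gathered}
Kg(P,\La)=g(P+1,\La+1)K,\\
Eg(P,\La)=g(P+2,\La)E,\qquad Fg(P,\La)=g(P,\La+2)F,
\end{gathered}\label{shift}\\
K(u_1)K(u_2)=\rho(u_1-u_2)K(u_2)K(u_1),\label{KK}\\
K(u)^{-1}F(t)K(u)=\eta_1(u-t)F(t),\qquad
K(u)E(t)K(u)^{-1}=\eta^*_1(u-t)E(t),\label{KF}\\
\begin{gathered}
\theta(t_1-t_2+1)F(t_1)F(t_2)\ \text{ and }\
\theta^*(t_1-t_2+1)E(t_2)E(t_1)\\
\text{are skew-symmetric in }t_1,t_2,
\end{gathered}\label{FF}\\
[E(t'),F(t)]=\delta(t'-t+c)H(t-r)-\delta(t'-t)H(t).\label{EF}
\end{gather}
The delta functions mean that integration over $t'$ substitutes $t'=t-c$
and $t'=t$ respectively, and
\begin{equation}\label{H}
H(t)=\frac{K(t)K(t-1)}{\theta^*(1)}=\frac{K(t-1)K(t)}{\theta(1)} .
\end{equation}
The two expressions agree by \eqref{rho} and \eqref{KK}.
We have absorbed some shifts and constants: our $K(u)$, $E(t)$, $F(t)$ are
$K^+(u)$, $-a^*E(t+\frac c2)$, $aF(t)$ in the notation of \cite{JKOS}.

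\Remark
We work in the algebra itself, completed in $p$, as in
\cite[Section 3.1]{JKOS}.
The elements $1-q^{2(P+n)}$ and $1-q^{2(\La+n)}$, $n\in\Z$, are inverted.
Each current and each theta function is an explicit fractional monomial,
such as $w^{(\La-1)/r}$ or $q^{u^2/r}$, times a power series in $p$ with
only integral powers of the spectral variables; see \eqref{real}.
A function of $u-t$ is expanded first in $p$ and then in $w/z$.
The symbol $\oint_t$ takes the constant term in $w$;
the fractional powers of $w$ cancel in all our integrands.
Equivalently, one takes $p$ small and integrates the scalar coefficient of
each Fourier mode against $dw/2\pi iw$ over $|w|=|p|^{1/2}$.
Cauchy's theorem therefore applies, one mode at a time.
At each order in $p$, the current $K(u)$ and the half currents below are
Laurent series in $z^{-1}$, so they can be multiplied freely.
The factors $\theta(u_1-u_2+n)$ and $\theta^*(u_1-u_2+n)$ are not zero
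divisors on such series, and we allow them as denominators.

\subsection{Gau{\ss} decomposition}

\begin{dfn}[Half currents and $L$-operator \cite{JKOS}]
Set
\begin{gather}
F^+(u)=\oint_t\eta_{\La+1}(u-t)\,F(t),\qquad
E^+(u)=\oint_tE(t)\,\eta^*_{1-P}(u-t),\label{half}\\
\hL^+(u)=
\begin{pmatrix}1&F^+(u)\\0&1\end{pmatrix}
\begin{pmatrix}K(u-1)&0\\0&K(u)^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\E^+(u)&1\end{pmatrix}.\label{Gauss}
\end{gather}
\end{dfn}

From now on $u=u_1-u_2$, and $L_i$ denotes $\hL^+(u_i)$ acting on the
$i$-th factor of $\C^2\otimes\C^2$.

\begin{thm}[\cite{JKOS}]\label{thm}
We have $R^+(u,P+h)\,L_1L_2=L_2L_1\,R^{+*}(u,P)$, that is,
\begin{equation}\label{RLL}
\bR(u,\La)\,L_1L_2=\rho(u)\,L_2L_1\,\bR^*(u,P).
\end{equation}
\end{thm}

\section{The $RLL$ relation}\label{sec:3}

We use the abbreviations
\begin{gather*}
E_i=E^+(u_i),\quad F_i=F^+(u_i),\quad K_i=K(u_i),\quad G_i=K(u_i-1),\\
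\al_{12}=\eta_1(u_1-u_2),\qquad \ga_{12}=\eta_\La(u_2-u_1).
\end{gather*}
Exchanging the indices $1,2$ exchanges $u_1,u_2$ and also the two tensor
factors.

The \emph{mirror image} $X^\dagger$ of a formula $X$ is obtained by reversing
all products, transposing all matrices, keeping $K$, and substituting
\[
E\leftrightarrow F,\qquad \La\leftrightarrow-P,\qquad
\theta\leftrightarrow\theta^*,\qquad\rho\leftrightarrow\rho^{-1}.
\]
This rule preserves the list \eqref{shift}--\eqref{FF} and exchanges
$E^+(u)$ with $F^+(u)$.
So whatever we derive from that list, its mirror image holds as well.
Note that $\ga_{21}^\dagger=\eta^*_{-P}(u)$ and, by \eqref{R},
$\bR(u,\La)^\dagger=\bR^*(u,P)$.

\subsection{Half currents}

\begin{prop}\label{prop:half}
Put $F_{12}=F_1\,K_1^{-1}F_2K_1$. Then
\begin{align}
K_1^{-1}F_2K_1&=\al_{12}F_2+\ga_{12}F_1,\label{h1}\\
F_{12}&=F_{21},\label{h2}\\
[E_1,F_2]&=K_1\ga_{12}G_1+G_2\ga_{21}^\dagger K_2,\label{h3}
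\end{align}
and the mirror images of \eqref{h1} and \eqref{h2} hold.
\end{prop}

\begin{proof}
By \eqref{shift} and \eqref{KF},
\[
K_1^{-1}F_2K_1=\oint_t\eta_\La(u_2-t)\,\eta_1(u_1-t)\,F(t).
\]
Applying \eqref{W} to the kernel gives \eqref{h1}.

Next multiply the same integral on the left by $F_1$.
With $\phi_{ij}=\eta_{\La+2}(u_i-t_j)$ we get
\[
F_{12}=\oint_{t_1}\oint_{t_2}
\eta_{\La+1}(u_1-t_1)\,\eta_1(u_1-t_2)\,\phi_{22}\;F(t_1)F(t_2).
\]
By \eqref{W} this kernel equals
$\eta_1(t_1-t_2)\,\phi_{11}\phi_{22}
+\eta_{\La+1}(t_2-t_1)\,\phi_{12}\phi_{22}$.
The second term is symmetric in $u_1,u_2$, so
\begin{equation}\label{det}
F_{12}-F_{21}=\oint_{t_1}\oint_{t_2}
\frac{\det(\phi_{ij})}{\theta(t_1-t_2)}\cdot
\theta(t_1-t_2+1)F(t_1)F(t_2).
\end{equation}
The first factor is symmetric in $t_1,t_2$ and has no pole at $w_1=w_2$.
The second is skew-symmetric by \eqref{FF}.
Hence the integral vanishes.

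For \eqref{h3}, set $I(t)=\eta_{\La+1}(u_2-t)\,H(t)\,\eta^*_{1-P}(u_1-t)$.
Since $E$ commutes with $\La$ and $F$ with $P$,
\[
[E_1,F_2]=\oint_t\oint_{t'}\eta_{\La+1}(u_2-t)\,[E(t'),F(t)]\,
\eta^*_{1-P}(u_1-t')
=\oint_t\bigl(I(t-r)-I(t)\bigr).
\]
The last step uses \eqref{EF} and the periods $r$ of $\eta$ and $r-c$ of
$\eta^*$.
The result is the integral of $I(t)\,dw/2\pi iw$ over the boundary of the
annulus $|p|^{1/2}<|w|<|p|^{-1/2}$, in which the only poles are $w=z_1,z_2$.
By \eqref{H} the residues are $\eta_{\La+1}(-u)K_1G_1$ and
$G_2K_2\,\eta^*_{1-P}(u)$.
By \eqref{shift} these are the two terms of \eqref{h3}.
\end{proof}

The rest of the proof is algebraic.
It uses \eqref{shift}, \eqref{KK} and Proposition \ref{prop:half}, and no
longer the integrals \eqref{half}.
We first record a consequence of \eqref{h1}:
\begin{equation}\label{h4}
G_1F_2G_1^{-1}+F_1\ga_{12}=\al_{21}F_2 .
\end{equation}
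Indeed, \eqref{h1} at the points $(u_1-1,u_2)$ and $(u_1-1,u_1)$ reads
\[
G_1^{-1}F_2G_1=\al_{21}^{-1}F_2+\eta_\La(1-u)F^+(u_1-1),\qquad
G_1^{-1}F_1G_1=\eta_\La(1)F^+(u_1-1).
\]
Cancelling theta factors shows
$\al_{21}\eta_\La(1-u)/\eta_\La(1)=\eta_{\La+1}(-u)$.
Eliminate $F^+(u_1-1)$ and conjugate by $G_1$ to obtain
$\al_{21}F_2=G_1F_2G_1^{-1}+\eta_{\La+2}(-u)F_1$, which is \eqref{h4}.

\subsection{Symmetric factorization}

Define
\begin{gather*}
W_{12}=\begin{pmatrix}
1&0&0&0\\0&1&0&0\\0&\ga_{12}&\al_{12}&0\\0&0&0&1\end{pmatrix},
\qquad
S=\begin{pmatrix}
1&\al_{21}F_2&\al_{12}F_1&F_{12}\\0&1&0&F_1\\0&0&1&F_2\\0&0&0&1
\end{pmatrix},\\[2mm]
D_{12}=\diag\Bigl(G_1G_2,\ \frac{G_1K_2^{-1}}{\al_{21}^*},\
\frac{K_1^{-1}G_2}{\al_{12}},\ K_1^{-1}K_2^{-1}\Bigr).
\end{gather*}
By \eqref{h2} and its mirror image, $S$ and $S^\dagger$ are invariant under
$1\leftrightarrow2$.

\begin{prop}\label{prop:fact}
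$L_1L_2=W_{12}\,S\,D_{12}\,S^\dagger\,W_{21}^\dagger$.
\end{prop}

\begin{proof}
Write \eqref{Gauss} as $L_i=\cF_i\cK_i\cE_i$, with $\cF_i=1+F_i\sigma_i^+$ and
$\cE_i=1+E_i\sigma_i^-$, where $\sigma^\pm$ are the off-diagonal matrix units.
Let $N=\sigma_1^-\sigma_2^+$, the matrix unit in position $(3,2)$.
We have $\cE_1\cF_2=\cF_2\cE_1+[E_1,F_2]N$ and
$\sigma_2^+N=N\sigma_1^-=N^2=0$.
Therefore \eqref{h3} gives
\[
\cE_1\cF_2=\bigl(\cF_2+K_1\ga_{12}G_1N\bigr)
\bigl(\cE_1+G_2\ga_{21}^\dagger K_2N\bigr).
\]
This separates the two nomes:
\begin{equation}\label{split}
L_1L_2=A_{12}\,A_{21}^\dagger,\qquad
A_{12}=\cF_1\cK_1\bigl(\cF_2+K_1\ga_{12}G_1N\bigr).
\end{equation}
Move $\cK_1=\diag(G_1,G_1,K_1^{-1},K_1^{-1})$ to the right in $A_{12}$.
By \eqref{h1} and \eqref{h4},
\begin{align*}
A_{12}\cK_1^{-1}
&=\begin{pmatrix}1&0&F_1&0\\0&1&0&F_1\\0&0&1&0\\0&0&0&1\end{pmatrix}
\begin{pmatrix}1&G_1F_2G_1^{-1}&0&0\\0&1&0&0\\
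0&\ga_{12}&1&K_1^{-1}F_2K_1\\0&0&0&1\end{pmatrix}\\[1mm]
&=\begin{pmatrix}1&\al_{21}F_2&F_1&F_{12}\\0&1&0&F_1\\
0&\ga_{12}&1&\ga_{12}F_1+\al_{12}F_2\\0&0&0&1\end{pmatrix}
=W_{12}\,S\,\diag(1,1,1/\al_{12},1).
\end{align*}
Exchanging $1,2$ and taking the mirror image, we get
$A_{21}^\dagger=\cK_2\diag(1,1/\al_{21}^*,1,1)\,S^\dagger W_{21}^\dagger$.
In \eqref{split}, the four diagonal factors now multiply to $D_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $(s,s',x,y)=(u-1,1,1,\La)$ in \eqref{W} and multiply by
$\frac{\theta(u-1)\theta(\La-1)}{\theta(u)\theta(\La)}$. This gives
\[
\frac{\theta(\La+1)\theta(\La-1)}{\theta(\La)^2}
=\al_{12}\al_{21}-\ga_{12}\ga_{21}.
\]
Thus the middle block of $\bR(u,\La)W_{12}$ is
\[
\frac1{\al_{12}}
\begin{pmatrix}\al_{12}\al_{21}-\ga_{12}\ga_{21}&\ga_{21}\\
-\ga_{12}&1\end{pmatrix}
\begin{pmatrix}1&0\\ \ga_{12}&\al_{12}\end{pmatrix}
=\begin{pmatrix}\al_{21}&\ga_{21}\\0&1\end{pmatrix}.
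\]
In other words $\bR(u,\La)W_{12}=W_{21}$.
The mirror image is $W_{12}^\dagger\bR^*(u,P)=W_{21}^\dagger$.

Next, $D_{12}=\rho(u)D_{21}$.
For the first and last entries this is \eqref{KK}.
For the third it follows from $G_2K_1^{-1}=\rho(u+1)K_1^{-1}G_2$ and
\eqref{rho}, and the second is the third with $1,2$ exchanged.
Using Proposition \ref{prop:fact} for both $L_1L_2$ and $L_2L_1$, we conclude
that
\begin{align*}
\bR(u,\La)L_1L_2
&=W_{21}\,S\,D_{12}\,S^\dagger\,W_{21}^\dagger\\
&=\rho(u)\,W_{21}\,S\,D_{21}\,S^\dagger\,W_{12}^\dagger\,\bR^*(u,P)
=\rho(u)\,L_2L_1\,\bR^*(u,P).\qedhere
\end{align*}
\end{proof}

\subsection{The converse and the dynamical form}

The six relations of \cite[Proposition 4.2]{JKOS} are \eqref{KK} and the five
relations of Proposition \ref{prop:half}.
To recognize \eqref{h2} there, expand it by \eqref{h1}, which gives
$F_{12}=\al_{12}F_1F_2+F_1^2\,\eta_{\La-2}(-u)$.
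The remaining assertions of \cite[Propositions 4.4, 4.5]{JKOS} now follow
quickly.

\begin{prop}
Let $K(u)$, $E^+(u)$, $F^+(u)$ be any series obeying the shift rules
\eqref{shift}, with $K(u)$ invertible, and define $\hL^+(u)$ by \eqref{Gauss}.
Then \eqref{RLL} is equivalent to the six relations.
\end{prop}

\begin{proof}
We have derived \eqref{RLL} from the six relations.
Conversely, assume \eqref{RLL}. Its last column reads
\[
\bR(u,\La)\begin{pmatrix}F_{12}\\F_1\\K_1^{-1}F_2K_1\\1\end{pmatrix}
K_1^{-1}K_2^{-1}
=\rho(u)\begin{pmatrix}F_{21}\\K_2^{-1}F_1K_2\\F_2\\1\end{pmatrix}
K_2^{-1}K_1^{-1}.
\]
The fourth, third and first entries give \eqref{KK}, \eqref{h1} and
\eqref{h2}.
The last row gives the mirror images.
Let $Z$ be the left side of \eqref{h3} minus the right side.
The proof of Proposition \ref{prop:fact} yields the same formula for $L_1L_2$
with the extra term $\cF_1\,K_1^{-1}ZK_2^{-1}N\,\cE_2$.
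The second row of this term is zero, and so is the third row of its
counterpart in $L_2L_1$.
The main terms satisfy \eqref{RLL} as before.
The $(3,2)$ entry of \eqref{RLL} therefore reduces to
$\al_{12}^{-1}K_1^{-1}ZK_2^{-1}=0$, whence $Z=0$.
\end{proof}

Recall that $[Q,P]=1$, and let $h^{(i)}=\diag(1,-1)$ act on the $i$-th
factor.
By \eqref{real}, the matrix $L^+(u,P)=\hL^+(u)\diag(e^{-Q},e^Q)$ does not
contain $Q$.

\begin{prop}
We have
\begin{multline*}
R^+(u,P+h)\,L^{+(1)}(u_1,P)\,L^{+(2)}(u_2,P+h^{(1)})\\
=L^{+(2)}(u_2,P)\,L^{+(1)}(u_1,P+h^{(2)})\,R^{+*}(u,P).
\end{multline*}
\end{prop}

\begin{proof}
Substitute $L_i=L^{+(i)}(u_i,P)e^{Qh^{(i)}}$ in Theorem \ref{thm} and move the
exponentials to the right.
Their product commutes with $R^{+*}(u,P)$, which depends on $P$ only on the
subspace $h^{(1)}+h^{(2)}=0$. It can therefore be cancelled.
\end{proof}

\section{Discussions}\label{sec:4}

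\subsection{Comparison with earlier work}

The currents, the $L$-operator and the theorem are due to \cite{Konno,JKOS}.
The short arguments for \eqref{h1} and \eqref{h3} are also those of
\cite{JKOS}.
We have replaced the two laborious steps.
The eight-term identity gives way to the determinant \eqref{det}.
The check of sixteen entries gives way to the splitting \eqref{split} and one
matrix product.
In particular, we never expand a product containing the entry
$K(u-1)+F^+(u)K(u)^{-1}E^+(u)$ of the $L$-operator.
To our knowledge this proof is new.

Several of its ingredients have relatives elsewhere.
Maillet and Sanchez de Santos \cite{MS} showed that an $F$-matrix
diagonalizes the vacuum expectation value of a product of monodromy matrices.
Proposition \ref{prop:fact} may be viewed as an operator version of that fact,
with different nomes on the two sides.
The link between $F$-matrices and the Gau{\ss} decomposition of the universal
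$R$ matrix was noted by Terras \cite{Ter}.
For Yangians, Gautam, Toledano Laredo and Wendlandt \cite{GTW} construct the
$R$ matrix from a diagonal factor and two triangular factors which intertwine
the standard and Drinfeld tensor products.
Finally, the kernels of $F_1$, $K_1^{-1}F_2K_1$ and $F_{12}$ are, up to
normalization and symmetrization, the simplest elliptic weight functions
\cite{TV,PRS}.

\subsection{Further issues}

\begin{enumerate}
\item
It is expected in \cite{JKOS} that $L^+(u,P)$ agrees with the $L$-operator
obtained by the quasi-Hopf twist of \cite{JKOS1}.
We neither use nor prove this identification, and we do not discuss vertex
operators.
\item
In higher rank, the natural candidate for $W_{12}$ is again a triangular
matrix of specialized weight functions.
We have not examined whether \eqref{split} extends to that case.
\end{enumerate}

\appendix
\section{Realization by Drinfeld currents}\label{app}

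We recall the construction of \cite[Section 3]{JKOS} and verify
\eqref{shift}--\eqref{EF}.
A reader who takes these relations as the definition of the algebra, as in
\cite{Konno}, needs only the form \eqref{real} of the currents.

\subsection{Definitions}

Let $a_n$, $h$, $c$, $x^\pm(z)$ be the Drinfeld generators \cite{Dri} of
$\uq$, normalized as in \cite{JKOS}.
Put $b_n=(q-q^{-1})a_n$, $X^+(w)=x^+(q^cw)$, $X^-(w)=x^-(w)$ and
$\nu_n=(q^{2n}-q^{-2n})/n$.
The element $c$ is central, $h$ commutes with the $b_n$, and $[b_m,b_n]=0$
unless $m+n=0$.
With $n>0$ and $\delta[z]=\sum_{m\in\Z}z^m$, the other relations are
\begin{gather*}
[h,X^\pm(w)]=\pm2X^\pm(w),\qquad [b_n,b_{-n}]=\nu_n(1-q^{-2cn}),\\
[b_n,X^+(w)]=\nu_nw^nX^+(w),\qquad
[b_{-n},X^+(w)]=\nu_nq^{-2cn}w^{-n}X^+(w),\\
[b_{\pm n},X^-(w)]=-\nu_nw^{\pm n}X^-(w),\\
(w_1-q^{\pm2}w_2)X^\pm(w_1)X^\pm(w_2)\ \text{ is skew-symmetric},\\
(q-q^{-1})[X^+(w'),X^-(w)]
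=\delta[w'/w]\,q^he^{\sum_{n>0}b_nw^{-n}}
-\delta[q^{2c}w'/w]\,q^{-h}e^{-\sum_{n>0}b_{-n}w^n}.
\end{gather*}
For $n>0$ set $\beta_n=b_n/(1-p^n)$ and
$\beta_{-n}=-p^nb_{-n}/(1-p^{*n})$. Define
\begin{gather*}
V^+(w)=\exp\sum_{n>0}\beta_{-n}w^n,\qquad
V^-(w)=\exp\sum_{n>0}p^n\beta_nw^{-n},\\
e(w)=V^+(w)X^+(w),\qquad f(w)=X^-(w)V^-(w),\\
k(z)={:}\exp\sum_{n\ne0}\frac{\beta_nz^{-n}}{1+q^{2n}}{:}\,,\qquad
\chi(z)={:}\exp\sum_{n\ne0}\beta_nz^{-n}{:}\,,
\end{gather*}
where the colons put negative modes on the left.
Then $\chi(z)=\kappa_0\,k(z)k(q^{-2}z)$ for a normal ordering constant
$\kappa_0$.
Adjoin $P,Q$ commuting with $\uq$, with $[Q,P]=1$, and set
\begin{equation}\label{real}
\begin{gathered}
K(u)=k(z)\,e^Q\,(q^{r+1}z)^Y,\qquad
Y=\frac{2\La-1}{4r}-\frac{2P-1}{4r^*},\\
E(t)=-a^*\,e(w)\,e^{2Q}\,(q^cw)^{\frac{1-P}{r^*}},\qquad
F(t)=a\,f(w)\,w^{\frac{\La-1}{r}} .
\end{gathered}
\end{equation}
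The constants are subject to $aa^*\kappa\,\theta^*(1)=q-q^{-1}$, where
$\kappa=q^{-\epsilon}\kappa_0$ and $\epsilon=\frac1{2r^*}-\frac1{2r}$.

\Remark
As in \cite{JKOS}, $\kappa$ is the constant which appears when $[E,F]$ is
expressed through products of two $K$'s.
The value printed there is $\kappa_0$.
The extra factor $q^{-\epsilon}$ comes from the zero modes in \eqref{KKchi}
below, and affects only the normalization of $aa^*$.

\subsection{Commutation relations}

The rules \eqref{shift} are immediate from \eqref{real}.
For all $n\neq0$, the definitions give
\begin{gather*}
[\beta_n,\beta_{-n}]=\frac{\nu_n}{1-p^{*n}}-\frac{\nu_n}{1-p^n},\\
[\beta_n,e(w)]=\frac{\nu_nw^n}{1-p^{*n}}\,e(w),\qquad
[\beta_n,f(w)]=-\frac{\nu_nw^n}{1-p^n}\,f(w).
\end{gather*}
Since $\nu_n/(1+q^{2n})=(1-q^{-2n})/n$, the oscillators produce the
exponentials of \eqref{rhop} and \eqref{eta1} required in \eqref{KK} and
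\eqref{KF}.
For the zero modes use $Ye^Q=e^Q(Y+\epsilon)$, $YF=F(Y-1/r)$ and
$YE=E(Y+1/r^*)$.
They produce the factors $(z_1/z_2)^\epsilon$, $(q^{r+1}z/w)^{1/r}$ and
$(q^{r^*+1}z/w)^{1/r^*}$, which are the required prefactors.
This proves \eqref{KK} and \eqref{KF}.

For \eqref{FF}, put $\xi=w_1/w_2$. Reordering gives
\begin{align*}
f(w_1)f(w_2)&=\frac{(pq^2/\xi;p)}{(pq^{-2}/\xi;p)}\,
X^-(w_1)X^-(w_2)\,V^-(w_1)V^-(w_2),\\
e(w_1)e(w_2)&=\frac{(p^*q^{-2}/\xi;p^*)}{(p^*q^2/\xi;p^*)}\,
V^+(w_1)V^+(w_2)\,X^+(w_1)X^+(w_2).
\end{align*}
Up to factors symmetric in $t_1,t_2$, the zero modes of $F(t_1)F(t_2)$ and
$E(t_1)E(t_2)$ contribute $\xi^{-1/r}$ and $\xi^{1/r^*}$, while
\begin{align*}
\theta(t_1-t_2+1)&\propto
\xi^{1/r}\,(w_1-q^{-2}w_2)\,(pq^2\xi;p)\,(pq^{-2}/\xi;p),\\
\theta^*(t_1-t_2-1)&\propto
\xi^{-1/r^*}(w_1-q^2w_2)\,(p^*q^{-2}\xi;p^*)\,(p^*q^2/\xi;p^*).
\end{align*}
On multiplying, \eqref{FF} follows from the skew-symmetry of
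$(w_1-q^{\pm2}w_2)X^\pm(w_1)X^\pm(w_2)$.

For \eqref{EF}, take $f(w)e(w')$ and move $V^+(w')$ to the left of $f(w)$,
then $V^-(w)$ to the right of $X^+(w')$.
The resulting factors
$\exp\bigl(\mp\sum_{n>0}\frac{\nu_np^n}{1-p^n}(w'/w)^n\bigr)$ cancel.
Hence $[e(w'),f(w)]=V^+(w')[X^+(w'),X^-(w)]V^-(w)$, and therefore
\[
[E(t'),F(t)]=
\frac{\delta[q^{2c}w'/w]\,q^{-h}\chi(w/p)-\delta[w'/w]\,q^h\chi(w)}
{\kappa\,\theta^*(1)}\;
e^{2Q}\,w^{\frac{\La-1}r}(q^cw')^{\frac{1-P}{r^*}} .
\]
On the other hand, \eqref{real} gives
\begin{equation}\label{KKchi}
\kappa\,K(t)K(t-1)
=q^h\chi(w)\,e^{2Q}\,w^{\frac{\La-1}r}(q^cw)^{\frac{1-P}{r^*}} .
\end{equation}
Under $t\mapsto t-r$ the right side becomes
$q^{-h}\chi(w/p)\,e^{2Q}\,w^{\frac{\La-1}r}(q^{-c}w)^{\frac{1-P}{r^*}}$.
So the coefficients of the two delta functions, at $t'=t-c$ and at $t'=t$,
are $H(t-r)$ and $-H(t)$. This proves \eqref{EF}.

\begin{thebibliography}{99}

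\bibitem{Fel}
G.~Felder.
\newblock Elliptic quantum groups.
\newblock {\em Proc. ICMP Paris 1994}, pages 211--218, 1995.

\bibitem{Konno}
H.~Konno.
\newblock An elliptic algebra $\Uqp$ and the fusion RSOS model.
\newblock {\em Comm. Math. Phys.}, 195:373--403, 1998.

\bibitem{JKOS}
M.~Jimbo, H.~Konno, S.~Odake, and J.~Shiraishi.
\newblock Elliptic algebra $\Uqp$: Drinfeld currents and vertex operators.
\newblock {\em Comm. Math. Phys.}, 199:605--647, 1999. math.QA/9802002.

\bibitem{DF}
J.~Ding and I.~Frenkel.
\newblock Isomorphism of two realizations of quantum affine algebra
$U_q(\widehat{\mathfrak{gl}}_n)$.
\newblock {\em Comm. Math. Phys.}, 156:277--300, 1993.

\bibitem{Konno09}
H.~Konno.
\newblock Elliptic quantum group $\Uqp$, Hopf algebroid structure and
elliptic hypergeometric series, 2008.
\newblock arXiv:0803.2292.

\bibitem{KK}
T.~Kojima and H.~Konno.
\newblock The elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the
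Drinfeld realization of the elliptic quantum group
$\mathcal{B}_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$, 2002.
\newblock math/0210383.

\bibitem{Konno16}
H.~Konno.
\newblock Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and
$E_{q,p}(\widehat{\mathfrak{gl}}_N)$, 2016.
\newblock arXiv:1603.04129.

\bibitem{EF}
B.~Enriquez and G.~Felder.
\newblock Elliptic quantum groups $E_{\tau,\eta}(\mathfrak{sl}_2)$ and
quasi-Hopf algebras, 1997.
\newblock q-alg/9703018.

\bibitem{MS}
J.~M. Maillet and J.~Sanchez de Santos.
\newblock Drinfel'd twists and algebraic Bethe Ansatz, 1996.
\newblock q-alg/9612012.

\bibitem{ABFPR}
T.-D. Albert, H.~Boos, R.~Flume, R.~H. Poghossian, and K.~Ruhlig.
\newblock The Drinfel'd twisted XYZ model, 2000.
\newblock nlin/0005023.

\bibitem{Ter}
V.~Terras.
\newblock Drinfel'd twists and functional Bethe Ansatz, 1999.
\newblock math-ph/9902009.

\bibitem{GTW}
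S.~Gautam, V.~Toledano Laredo, and C.~Wendlandt.
\newblock The meromorphic $R$-matrix of the Yangian, 2019.
\newblock arXiv:1907.03525.

\bibitem{TV}
V.~Tarasov and A.~Varchenko.
\newblock Geometry of $q$-hypergeometric functions, quantum affine algebras
and elliptic quantum groups.
\newblock {\em Ast\'erisque}, 246, 1997.

\bibitem{PRS}
S.~Pakuliak, V.~Rubtsov, and A.~Silantyev.
\newblock SOS model partition function and the elliptic weight functions, 2008.
\newblock arXiv:0802.0195.

\bibitem{JKOS1}
M.~Jimbo, H.~Konno, S.~Odake, and J.~Shiraishi.
\newblock Quasi-Hopf twistors for elliptic quantum groups.
\newblock {\em Transform. Groups}, 4:303--327, 1999.

\bibitem{Dri}
V.~G. Drinfeld.
\newblock A new realization of Yangians and quantized affine algebras.
\newblock {\em Soviet Math. Dokl.}, 36:212--216, 1988.

\end{thebibliography}

\end{document}
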